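\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\defi}{\mathfrak D}
\DeclareMathOperator{\Conj}{c}
\DeclareMathOperator{\Div}{div}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal surfaces of positive signature]
{Smith--Thom maximal real surfaces of positive signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Smith--Thom maximal real algebraic surfaces with ample canonical
class and arbitrarily large positive signature. They are hyperelliptic
fibrations over maximal curves, and all the nodes of their fibers are real and
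separating. As an application, we prove that every rational number between $2$
and $35/13$ is the Chern slope $c_1^2/c_2$ of a maximal surface with ample
canonical class. We also determine the real loci of the simplest examples.
\end{abstract}

\maketitle


\section{Introduction}
\label{intro}


The total $\FF_2$-Betti numbers of the real and the complex locus of a real
algebraic variety $X$ are related by the Smith--Thom inequality
$$
\beta_*(X(\RR))\leq \beta_*(X(\CC)).
$$
The nonnegative integer
$$
\defi(X)=\beta_*(X(\CC))-\beta_*(X(\RR))
$$
is known as the \emph{Smith--Thom deficiency}, and the varieties for which it
vanishes are called \emph{maximal}. Deciding which kinds of complex varieties
admit a maximal real form is a classical problem; see \cite{dk}. For curves the
only numerical invariant is the genus, and maximal curves exist in every genus.
For surfaces, the corresponding problem is to find the Chern numbers of the
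maximal ones.

Over $\CC$, a surface of general type satisfies the Bogomolov--Miyaoka--Yau
inequality $c_1^2\leq 3c_2$, and Sommese \cite{sommese} proved that every
rational number in $[1/5,3]$ is the \emph{slope} $c_1^2/c_2$ of a minimal
surface of general type. The line $c_1^2=2c_2$ divides this range according to
the sign of the signature
$$
\sigma=\tfrac13(c_1^2-2c_2).
$$
The familiar maximal surfaces of general type, such as Viro's surfaces in
$\PP^3$ \cite{viro}, double planes, and products of maximal curves, have
$\sigma\leq0$. At the other end of the range, Kharlamov and Kulikov \cite{kk}
found a rigid real surface with $c_1^2=3c_2$ that has no maximal real
structure. They also proved that a maximal surface of general type with
$c_1^2=3c_2$ must have $h^{2,0}>3$ \cite[Proposition 5.1]{kk}, and left open
whether such a surface exists. To our knowledge, the more basic question has
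remained unanswered as well: can a maximal surface of general type have
positive signature?

We show here that it can, and that the signature can be arbitrarily large. Our
main result is the following.

\begin{thm}
\label{main}
Let $N\geq3$ be an odd integer, and let $m\geq1$ and $g\geq m(N-1)+1$ be
integers. There exists a maximal nonsingular real projective surface $X$ with
ample canonical class such that
\begin{equation}
\label{chern}
\begin{aligned}
c_1^2(X)&=16(N-1)(g-1)+m(10N^2-16),\\
c_2(X)&=8(N-1)(g-1)+m(2N^2+4).
\end{aligned}
\end{equation}
Its signature is $\sigma(X)=2m(N^2-4)>0$, and $X(\RR)$ has $2Ng+1$ connected
components.
\end{thm}

The smallest of these surfaces, with $(N,m,g)=(3,1,3)$, has $c_1^2=138$,
$c_2=54$, and $\sigma=10$. For $(N,m,g)=(5,1,5)$ one finds $c_1^2=490$ and
$c_2=182$, so that the slope is $35/13\approx2.69$.

The surface $X$ is the resolution of a double cover of a ruled surface over a
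maximal curve $B$ of genus $g$. The positive signature comes from infinitely
near triple points of the branch curve. These singularities were used in
surface geography by Persson \cite{persson}. The idea of producing many of them
from the graphs of a finite group of automorphisms of $\PP^1$, followed by a
base change, is due to Xiao and Chen \cite{chen,ppx}. We take a dihedral group,
for which all the triple points can be made real.

The difficulty is that the same graphs also meet at nonreal points of high
multiplicity, which contribute to the deficiency. We make these points real by
passing to the quotient by a free involution. This creates one component of
$B(\RR)$ over which the fibers are far from maximal, but it also creates
monodromy, which lowers $\beta_1(X(\CC))$. The two effects cancel exactly.

The first application is a real counterpart of Sommese's theorem in a part of
the range of positive signature.

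\begin{thm}
\label{slopes}
Every rational number in the interval $[2,35/13]$ is the slope of a maximal
nonsingular real projective surface with ample canonical class.
\end{thm}

The second application describes the real loci of the simplest examples.

\begin{thm}
\label{real-locus}
For $m=1$ and $g=N$, the surface in Theorem \ref{main} can be chosen so that
$X(\RR)$ is the disjoint union of $2N^2$ copies of $\#_3\,\RR\PP^2$ and one
copy of $\#_6\,\RR\PP^2$.
\end{thm}

Section \ref{preliminaries} bounds the deficiency of a fibered surface and
resolves the singularities that we need. The surfaces are constructed in
Section \ref{construction}, where their Chern numbers are computed. Section
\ref{deficiency} establishes their maximality and completes the proof of
Theorem \ref{main}. Theorems \ref{slopes} and \ref{real-locus} are deduced in
Section \ref{applications}.

\begin{rmk}
{\rm
We do not know whether maximal surfaces of general type with slope in
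$(35/13,3]$ exist. In particular, the case $c_1^2=3c_2$ considered in \cite{kk}
is not settled here. Our surfaces are irregular, so the question of positive
signature also remains open for simply connected maximal surfaces of general
type.
}
\end{rmk}


\subsection*{Notation and conventions}


\begin{itemize}
\item[1)] A variety defined over $\RR$ is identified with its set of complex
points. The complex conjugation is denoted by $\Conj$, and its fixed locus in
$Y$ by $Y(\RR)$. The components of the real locus of a nonsingular projective
curve are called \emph{ovals}. A curve of genus $g$ is maximal when it has
$g+1$ ovals.
\item[2)] Cohomology has coefficients in $\FF_2$. We write $\beta_i$ for the
Betti numbers, $\beta_*$ for their sum, and $e$ for the topological Euler
characteristic.
\item[3)] The Chebyshev polynomial $T_n$ is defined by
$T_n(\cos\theta)=\cos n\theta$. It has $n$ simple roots, all in $(-1,1)$.
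\end{itemize}


\section{Fibered surfaces and a local model}
\label{preliminaries}


\subsection{The deficiency of a fibered surface}


The only result of Smith theory that we use is the inequality $\defi\geq0$; see
\cite[Chapter 3]{bredon}. For surfaces, the deficiency has the following
well-known expression.

\begin{lem}
\label{surface-formula}
If $X$ is a nonsingular real projective surface, then
$$
\defi(X)=e(X)+e(X(\RR))+4\beta_1(X)-4\beta_0(X(\RR)).
$$
\end{lem}

\proof
By Poincar\'e duality, $\beta_*(X)=e(X)+4\beta_1(X)$ and
$\beta_*(X(\RR))=4\beta_0(X(\RR))-e(X(\RR))$.
\qed

\begin{defn}
Let $f\colon X\to B$ be a real morphism with connected fibers from a
nonsingular projective surface onto a nonsingular projective curve. We call $f$
a \emph{split fibration of compact type} if its fibers are reduced nodal
curves, and every node is a real point with two real branches that disconnects
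the fiber containing it.
\end{defn}

\begin{prop}
\label{fibered}
Let $f\colon X\to B$ be a split fibration of compact type with $\nu$ nodes. Let
$g$ be the genus of $B$, let $h$ be the genus of a nonsingular fiber $F$, and
let $\kappa$ be the dimension of the subspace of monodromy invariants in
$H^1(F)$. Then
\begin{equation}
\label{euler}
e(X)=4(h-1)(g-1)+\nu,\qquad e(X(\RR))=-\nu,
\end{equation}
and
\begin{equation}
\label{fibered-bound}
\tfrac14\defi(X)\leq (h+1)g+1+(\kappa-h)-\beta_0(X(\RR)).
\end{equation}
\end{prop}

\proof
Each node raises the Euler characteristic of a fiber by one, which gives the
first formula in \eqref{euler}. The critical points of the map
$X(\RR)\to B(\RR)$ are the $\nu$ nodes, and they are saddles because their
branches are real. Hence the pullback of a nowhere vanishing $1$-form on
$B(\RR)$ has $\nu$ zeros, each of index $-1$. This gives the second formula.

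The vanishing cycles are separating, so $R^1f_*\FF_2$ is a local system on $B$.
The exact sequence
$$
0\to H^1(B)\to H^1(X)\to H^0(B;R^1f_*\FF_2)
$$
therefore yields $\beta_1(X)\leq2g+\kappa$. By Lemma \ref{surface-formula},
$$
\tfrac14\defi(X)\leq(h-1)(g-1)+2g+\kappa-\beta_0(X(\RR)),
$$
which is \eqref{fibered-bound}.
\qed


\subsection{Separating nodes from tangent branches}


Let $U$ be a neighborhood of the origin in $\CC^2$, with coordinates $(s,x)$.
Fix $j\geq1$, distinct numbers $a_1,\dots,a_{2j+1}\in\CC$, and a nowhere
vanishing holomorphic function $\varepsilon$ on $U$. Consider the double cover
$V\to U$ given by
\begin{equation}
\label{local}
t^2=\varepsilon\prod_{i=1}^{2j+1}(x-a_is^2).
\end{equation}
Let $U'\to U$ be the blowup of the ideal $(x,s^2)$. This ideal is the sum of
the ideals of the $2j+1$ branches, so it does not depend on the coordinates.
The function
$$
v=x/s^2
$$
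defines a morphism $U'\to\PP^1$. Let $V'$ be the normalization of the double
cover of $U'$ given by \eqref{local}.

\begin{lem}
\label{local-model}
The map $\pi\colon V'\to V$ is a resolution of singularities, and its
exceptional divisor is a nonsingular irreducible curve $E$ of genus $j$. The
divisor of $s$ on $V'$ is $E+F'$, where $F'$ is nonsingular and meets $E$
transversally at a single point. At this point $v=\infty$. Furthermore,
$$
E^2=-1\qquad\text{and}\qquad K_{V'}=\pi^*K_V-(2j-1)E.
$$
\end{lem}

\proof
Over the chart of $U'$ with coordinates $(s,v)$, the substitution
$t=s^{2j+1}\tau$ shows that $V'$ is given by
$\tau^2=\varepsilon\prod_i(v-a_i)$. This surface is nonsingular, and $s$ is a
submersion on it.

Only one point of the exceptional curve of $U'$ lies outside this chart. Near
that point $U'$ is the quotient $\CC^2/\{\pm1\}$, with
$$
x=\beta^2,\qquad s=\alpha\beta,\qquad 1/v=\alpha^2.
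$$
The right-hand side of \eqref{local} is the product of $(x^j\beta)^2$ and a
unit on $U'$. Hence $V'$ is locally the plane with coordinates
$(\alpha,\beta)$, in which $E=\{\beta=0\}$ and $F'=\{\alpha=0\}$.

Thus $E$ is the double cover of the $v$-line branched at
$a_1,\dots,a_{2j+1},\infty$, and has genus $j$. From $E\cdot(E+F')=0$ we get
$E^2=-1$. Adjunction then gives $K_{V'}\cdot E=2j-1$, which determines the
coefficient of $E$ in $K_{V'}-\pi^*K_V$.
\qed


\section{Construction of the surfaces}
\label{construction}


From now on, $N$, $m$, and $g$ are as in Theorem \ref{main}. Note that
$g\geq N\geq3$.


\subsection{The base curve}


\begin{lem}
\label{base}
There exist a maximal curve $B$ of genus $g$, with ovals $O_0,O_1,\dots,O_g$,
and a real rational function $z$ of degree $2m$ on $B$ with the following
properties:
\begin{itemize}
\item[1)] the poles of $z$ are simple and lie on $O_0$;
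\item[2)] every zero of $(z^2-1)T_{2N}(z)$ on $B$ is real, and the map
$z\colon B\to\PP^1$ has ramification index $2$ there;
\item[3)] $|z|\geq1$ on $O_0$, and $|z|<1$ on $O_1,\dots,O_g$.
\end{itemize}
\end{lem}

\proof
Write $g=mg_0-r$ with $0\leq r\leq m-1$. The assumption on $g$ means that
$g_0\geq N$. Choose a monic polynomial $A$ of degree $2(g_0-N)$ whose roots are
simple, lie in $(-1,1)$, and are not roots of $T_{2N}$. Let $B_0$ be the
hyperelliptic curve of genus $g_0$ given by
\begin{equation}
\label{hyperelliptic}
w^2=(z^2-1)\,T_{2N}(z)\,A(z).
\end{equation}
It has one oval $C_0$ over the arc $|z|\geq1$ of $\RR\PP^1$, and $g_0$ ovals
$C_1,\dots,C_{g_0}$ over closed subintervals of $(-1,1)$. So $(B_0,z)$ has
properties 1)--3). For $m=1$ we take $B=B_0$.

In general, let $P$ be the closure of one of the two components of
$B_0\setminus B_0(\RR)$. It is a sphere with $g_0+1$ holes. Fix an interior
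point $q\in P$. The group $\pi_1(P\setminus\{q\})$ is freely generated by loops
around $C_1,\dots,C_{g_0}$ and $q$, whose product is a loop around $C_0$. Send
the loop around $C_1$ to the cyclic permutation $(1,\dots,r+1)$, the loop
around $q$ to $(r+1,\dots,m)$, and the other generators to the identity. The
loop around $C_0$ is then sent to a cycle of length $m$.

The resulting $m$-sheeted cover $P'\to P$ is connected and is branched at most
over $q$. It has one boundary circle over $C_0$, and
$(m-r)+m(g_0-1)=g$ other boundary circles. Its Euler characteristic is
$$
m(1-g_0)-(m-r-1)=1-g.
$$
Let $B$ be the double of $P'$, with the complex structure pulled back by the
induced branched cover $B\to B_0$, and with the real structure that exchanges
the two halves. It has genus $g$ and $g+1$ ovals. The map $B\to B_0$ is
unramified over $B_0(\RR)$, and the preimage of $B_0(\RR)$ is $B(\RR)$.
Therefore the pullback of $z$ inherits properties 1)--3).
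\qed

\medskip

Let $\widehat B\to B$ be the double cover obtained by adjoining to $\RR(B)$ a
function $\zeta$ such that
$$
\zeta+\zeta^{-1}=2z,
$$
and let $\iota\colon\zeta\mapsto\zeta^{-1}$ be its deck transformation. The
function $\rho=(\zeta-1)/(\zeta+1)$ satisfies
$$
\iota^*\rho=-\rho,\qquad \rho^2=\frac{z-1}{z+1}.
$$
By Lemma \ref{base}, the divisor of $\rho^2$ on $B$ is $2\Delta$, where
$\Delta=\sum_{i=1}^m(p_i-q_i)$ and all the points $p_i,q_i$ lie on $O_0$. Hence
$\widehat B\to B$ is unramified.

The curve $\widehat B$ is connected. Indeed, a real function that is a square
in $\CC(B)$ is, up to sign, a square in $\RR(B)$, whereas $(z-1)/(z+1)$ takes
both signs on $B(\RR)$. The function $\zeta$ has degree $2m$ on $\widehat B$,
and its zeros and poles are simple.

\begin{lem}
\label{twist}
There exists a nonzero real rational function $\varphi$ on $\widehat B$ such
that $\iota^*\varphi=-\varphi$ and all the zeros and poles of $\varphi$ have
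even order.
\end{lem}

\proof
Let $J$ be the Jacobian of $B$. Moving each $p_i$ to $q_i$ along $O_0$, we see
that the class of $\Delta$ lies in the identity component of $J(\RR)$. This
component is a compact torus, so the class is divisible by $2$ in $J(\RR)$.
Since $B(\RR)\neq\varnothing$, every point of $J(\RR)$ is the class of a
$\Conj$-invariant divisor \cite[\S2]{gross-harris}. Thus
$\Delta+\Div\psi=2D$ for some divisor $D$ and some $\psi\in\RR(B)^*$. We put
$\varphi=\rho\psi$.
\qed


\subsection{The branch curve}


Let $y$ be an affine coordinate on $\PP^1$. We extend $\iota$ to a free real
involution of $\widehat B\times\PP^1$ by $\iota(b,y)=(\iota b,y^{-1})$, and set
$$
S=(\widehat B\times\PP^1)/\iota.
$$
This is a nonsingular real surface ruled over $B$. A local section of
$\widehat B\to B$ identifies $S$ locally with $\widehat B\times\PP^1$.

Over $O_0$ the function $\zeta$ is real, and $\Conj$ fixes the points of
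$\widehat B$. Over the other ovals $|\zeta|=1$, and $\Conj$ acts on the points
of $\widehat B$ as $\iota$ does. Consequently, the real points of $S$ are given
by
\begin{equation}
\label{real-points}
y\in\RR\PP^1\ \text{ over }O_0,\qquad\quad |y|=1\ \text{ over }O_1,\dots,O_g.
\end{equation}

On $\widehat B\times\PP^1$ consider the real rational function
\begin{equation}
\label{G}
\begin{aligned}
G&=(y^N+y^{-N})\,(y^N-y^{-N}-\zeta^{2N}+\zeta^{-2N})\\
&=y^{-2N}(y^{2N}+1)(y^N-\zeta^{2N})(y^N+\zeta^{-2N}).
\end{aligned}
\end{equation}
All its poles have even order. Since $N$ is odd, its divisor of zeros
$\widehat R$ is the sum of the following $4N$ sections over $\widehat B$:
\begin{equation}
\label{sections}
y=\lambda\quad(\lambda^{2N}=-1),\qquad
y=\omega\zeta^2,\quad y=-\omega\zeta^{-2}\quad(\omega^N=1).
\end{equation}
The first line of \eqref{G} shows that $\iota^*G=-G$. Hence $\widehat R$
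descends to a real curve $R\subset S$, and
$$
\Ph{}=\varphi\,G
$$
descends to a real rational function on $S$. By Lemma \ref{twist}, the divisor
of $\Phi$ is congruent to $R$ modulo $2$.

\begin{lem}
\label{singularities}
The singular points of $R$ are all real, and they are the following.
\begin{itemize}
\item[1)] Over each of the $2Nm$ zeros of $T_{2N}(z)$ on $B$, there are $N$
singular points. In suitable real local coordinates, with $s$ a coordinate on
$B$, the curve $R$ is given at each of them by $x(x-s^2)(x+s^2)=0$.
\item[2)] Over each of the $2m$ poles of $z$, there are two singular points. At
each of them $R$ is given by $x^N=s^{2N}$, with $s$ a coordinate on $B$.
\end{itemize}
\end{lem}

\proof
Put $u=\zeta^{2N}$. Where $\zeta\neq0,\infty$, the fiber of $\widehat R$
consists of the solutions of
$$
y^N\in\{\sqrt{-1},\,-\sqrt{-1},\,u,\,-u^{-1}\}.
$$
These four values are distinct unless $u^2=-1$. Since $u+u^{-1}=2T_{2N}(z)$,
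this happens exactly over the zeros of $T_{2N}(z)$.

Such a zero is real and lies on one of $O_1,\dots,O_g$. Let $\zeta_0$ be the
value of $\zeta$ there. The sections meet only at the $N$ points $y_0$ with
$y_0^N=\zeta_0^{2N}$, which are real by \eqref{real-points}. Exactly three
sections pass through $y_0$, namely $y=y_0$ and $y=y_0(\zeta/\zeta_0)^{\pm2}$.
Write
$$
y=y_0\exp(\sqrt{-1}\,x),\qquad \zeta=\zeta_0\exp(\sqrt{-1}\,\xi).
$$
Then $x$ is a real coordinate along the fibers, and $\xi$ is a real local
coordinate on the $z$-line. By Lemma \ref{base}, there is a real local
coordinate $s$ on $B$ with $2\xi=\pm s^2$. The three sections become $x=0$ and
$x=\pm s^2$.

Near a pole of $z$, we use the sheet of $\widehat B$ on which $\zeta$ vanishes,
and take $s=\zeta$. The $2N$ constant sections remain disjoint from all the
others. The sections $y=\omega\zeta^2$ meet at $y=0$, where we put $x=y$. The
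sections $y=-\omega\zeta^{-2}$ meet at $y=\infty$, where we put $x=-1/y$. The
pole lies on $O_0$, so both points are real by \eqref{real-points}.
\qed


\subsection{The surface and its Chern numbers}


Let $\overline X\to S$ be the normalization of the double cover $t^2=\Phi$. Its
branch curve is $R$. By Lemma \ref{singularities}, all its singular points are
of the form \eqref{local}: there are $2mN^2$ points with $j=1$, and $4m$ points
with $j=(N-1)/2$.

Let $S'\to S$ be the blowup of the corresponding ideals $(x,s^2)$, and let $X$
be the normalization of $S'$ in the function field of $\overline X$. By Lemma
\ref{local-model}, $X$ is a nonsingular real projective surface. We denote its
projection to $B$ by $f$.

\begin{prop}
\label{invariants}
The map $f\colon X\to B$ is a split fibration of compact type with
$$
h=2N-1\qquad\text{and}\qquad \nu=m(2N^2+4).
$$
The Chern numbers of $X$ are given by \eqref{chern}, and $K_X$ is ample.
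\end{prop}

\proof
A fiber of $S$ that contains no singular point of $R$ meets $R$ transversally
at $4N$ points. It is therefore covered by a nonsingular curve of genus $2N-1$.

By Lemma \ref{local-model}, any other fiber of $f$ consists of a nonsingular
curve $F'$ and of exceptional curves, each attached to $F'$ at a single node.
The curve $F'$ is a double cover of $\PP^1$, branched at the images of the
nodes and at the nonsingular points of $R$ in the fiber. Over a zero of
$T_{2N}(z)$ there are $N+N$ branch points, so $F'$ has genus $N-1$. Over a pole
of $z$ there are $2+2N$ branch points, so $F'$ has genus $N$. The singular
points of $R$ are real, and hence $\Conj$ preserves every component of these
fibers. It follows that the nodes and their branches are real. This proves the
first assertion, and \eqref{euler} gives $c_2(X)=e(X)$.

Let $H$ and $F$ denote the numerical classes of a constant section and of a
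fiber of $\widehat B\times\PP^1\to\widehat B$. The function $\zeta^2$ has
degree $4m$, so \eqref{sections} gives $\widehat R\equiv4NH+8mNF$. The relative
canonical class of $\widehat B\times\PP^1$ is $-2H$. Both $\overline X$ and
$\widehat B\times\PP^1$ have degree $2$ over $S$, and therefore
$$
K_{\overline X/B}^2=2\left(K_{S/B}+\tfrac12R\right)^2
=\bigl((2N-2)H+4mNF\bigr)^2=16mN(N-1).
$$
By Lemma \ref{local-model}, resolving a singular point lowers this number by
$(2j-1)^2$. Thus
$$
K_{X/B}^2=16mN(N-1)-2mN^2-4m(N-2)^2=m(10N^2-16).
$$
The formula for $c_1^2(X)$ follows from $K_X^2=K_{X/B}^2+8(h-1)(g-1)$.

Finally, the base $B$ and all the components of the fibers have positive genus,
so $X$ contains no rational curve. Hence $X$ is minimal and not ruled. As
$K_X^2>0$, it is of general type, and since it has no $(-2)$-curves, $K_X$ is
ample.
\qed


\section{The Smith--Thom deficiency}
\label{deficiency}


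In view of \eqref{fibered-bound}, we need an upper bound for $\kappa$ and a
lower bound for $\beta_0(X(\RR))$.


\subsection{The monodromy}


\begin{lem}
\label{monodromy}
For the fibration $f\colon X\to B$, we have $\kappa\leq2N-1$.
\end{lem}

\proof
Let $F$ be a nonsingular fiber, and let $\Sigma\subset\PP^1$ be its set of $4N$
branch points. A subset of $\Sigma$ of even cardinality determines a double
cover of $\PP^1$, whose pullback to $F$ is unramified after normalization. This
identifies $H^1(F)$ with the group of even subsets of $\Sigma$ modulo passage
to the complement \cite[Chapter IIIa, \S2]{mumford}. The monodromy acts on
$H^1(F)$ through its action on $\Sigma$.

Since $\widehat B$ is connected, some loop in $B$ avoiding the singular fibers
lifts to a path that joins the two sheets of $\widehat B$. Along this loop,
$\Sigma$ is permuted in the same way as the sections \eqref{sections} are
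permuted by $\iota$. This permutation is $\lambda\mapsto\lambda^{-1}$ on the
first family, and $\omega\mapsto\omega^{-1}$ on each of the other two. As $N$
is odd, it has two fixed points and $2N-1$ orbits of length two.

Because there is a fixed point, no subset is sent to its complement. An
invariant class is therefore represented by an even union of orbits. There are
$2^{2N}$ such unions, and they define $2^{2N-1}$ classes.
\qed


\subsection{The components of the real locus}


\begin{lem}
\label{components}
For each $i=1,\dots,g$, the surface $X(\RR)\cap f^{-1}(O_i)$ has at least $2N$
connected components.
\end{lem}

\proof
Lift $O_i$ to $\widehat B$ by requiring $\operatorname{Im}\zeta>0$. By
\eqref{real-points}, this identifies the part of $S(\RR)$ over $O_i$ with the
torus $O_i\times\{|y|=1\}$. Since $|\zeta|=1$ on $O_i$, each of the sections
\eqref{sections} defines the graph of a map from $O_i$ to the circle $|y|=1$.

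By Lemma \ref{singularities}, these $4N$ graphs meet only at triple points.
There they have the equations $x=-s^2$, $x=0$, and $x=s^2$, so they touch
without crossing. Their cyclic order is thus the same over all points of $O_i$
with nonsingular fiber. They divide the torus into $4N$ closed \emph{bands},
each bounded by two consecutive graphs.

The function $\Phi$ has odd order along $R$ and even order along every other
curve of $S$, including the fibers. Hence its sign is constant on each band,
away from its zeros and poles, and it alternates from one band to the next.
There are therefore $2N$ positive bands. Remove the triple points from them,
and let $M_1,\dots,M_{2N}$ be the closures in $S'(\RR)$ of the remaining sets.

We claim that the sets $M_k$ are pairwise disjoint. Two positive bands are not
adjacent, so they can meet only at a triple point. Four consecutive bands
arrive at such a point. On them, the function $v=x/s^2$ takes its values in the
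arcs
\begin{equation}
\label{arcs}
[-\infty,-1],\qquad[-1,0],\qquad[0,1],\qquad[1,+\infty]
\end{equation}
of $\RR\PP^1$, respectively. The positive bands are either the first and the
third, or the second and the fourth. In both cases the two closed arcs are
disjoint in $\RR\PP^1$. Since $v$ is a continuous map to $\PP^1$ near the
exceptional curve of $S'$, the claim follows.

Away from the zeros and poles of $\Phi$ and from the singular fibers, a real
point of $S'$ lifts to $X(\RR)$ if and only if $\Phi>0$ there. The excluded
curves meet $X(\RR)$ in a nowhere dense subset. Consequently, the double cover
$X\to S'$ maps $X(\RR)\cap f^{-1}(O_i)$ onto the union of the $2N$ disjoint
nonempty compact sets $M_k$.
\qed


\subsubsection{Proof of Theorem \ref{main}}


The Chern numbers and the ampleness of $K_X$ are given by Proposition
\ref{invariants}, and
$$
\sigma(X)=\tfrac13\bigl(c_1^2(X)-2c_2(X)\bigr)=2m(N^2-4).
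$$
The part of $X(\RR)$ over $O_0$ is nonempty, since it contains the nodes over
the poles of $z$. Together with Lemma \ref{components}, this gives
$$
\beta_0(X(\RR))\geq2Ng+1=(h+1)g+1.
$$
By Lemma \ref{monodromy}, we have $\kappa\leq h$. The Smith--Thom inequality
and \eqref{fibered-bound} now yield
$$
0\leq\tfrac14\defi(X)\leq(h+1)g+1-\beta_0(X(\RR))\leq0.
$$
Hence $X$ is maximal, and $\beta_0(X(\RR))=2Ng+1$.
\qed

\begin{rmk}
{\rm
Every maximal surface satisfies Rokhlin's congruence
$e(X(\RR))\equiv\sigma(X)\pmod{16}$; see \cite{dk}. This provides an
independent check of the computations. Our formulas give
$\sigma(X)-e(X(\RR))=4m(N^2-1)$, which is divisible by $16$ because $N$ is odd.
}
\end{rmk}


\section{Applications}
\label{applications}


\subsection{Chern slopes}


As in \cite{sommese}, we interpolate between slopes by varying the degree and
the genus of the base curve.

\proof[Proof of Theorem \ref{slopes}]
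A product of two maximal curves of genus at least $2$ is maximal, has ample
canonical class, and has slope $2$. For the remaining values, take $N=5$ in
Theorem \ref{main}. The ratio $a=(g-1)/m$ can then be any rational number
$a\geq4$, and \eqref{chern} gives
$$
\frac{c_1^2(X)}{c_2(X)}=\frac{64a+234}{32a+54}=2+\frac{63}{16a+27}.
$$
The right-hand side takes every rational value in $(2,35/13]$.
\qed


\subsection{Real loci over a hyperelliptic base}


When $m=1$ and $g=N$, the base is the curve $w^2=(z^2-1)T_{2N}(z)$, and the
nodes can be located on the individual components of $X(\RR)$.

\proof[Proof of Theorem \ref{real-locus}]
By Theorem \ref{main}, $X(\RR)$ has exactly $2N^2+1$ components. Hence the
preimage of each set $M_k$ from Lemma \ref{components} is connected, and so is
the part of $X(\RR)$ over $O_0$. The proof of \eqref{euler} shows that the
Euler characteristic of a component is minus the number of nodes it contains.

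Fix $i\geq1$. The oval $O_i$ lies over the interval between two consecutive
roots of $T_{2N}$, so it carries two singular fibers. Writing
$\zeta=\exp(\sqrt{-1}\,\theta)$ and $y=\exp(\sqrt{-1}\,\eta)$, we see from
\eqref{G} that the graphs over $O_i$ are given by
$$
\cos N\eta\,(\sin N\eta-\sin2N\theta)=0.
$$
The function $\sin2N\theta$ equals $1$ at one singular fiber, equals $-1$ at
the other, and lies strictly between these values elsewhere. Between two
consecutive constant graphs there is therefore exactly one nonconstant graph.
It touches one of its neighbors in the first singular fiber, and the other
neighbor in the second.

It follows that each band contains exactly two triple points. At one of them
the band corresponds to a bounded arc in \eqref{arcs}, and at the other to an
unbounded arc. By Lemma \ref{local-model}, the node lies over $v=\infty$. So
each of the $2N^2$ components over $O_1,\dots,O_N$ contains exactly one node.
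It has Euler characteristic $-1$, and is thus homeomorphic to
$\#_3\,\RR\PP^2$.

The component over $O_0$ contains the four remaining nodes, so its Euler
characteristic is $-4$. It also contains the real locus of a real exceptional
curve $E$ with $E^2=-1$. The self-intersection of $E(\RR)$ is congruent to
$E^2$ modulo $2$, so this component is nonorientable. It is therefore
homeomorphic to $\#_6\,\RR\PP^2$.
\qed


\end{document}
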